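\documentclass[12pt]{amsproc}

\usepackage{amsmath, amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}

\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Commutator laws on balls]
{Multilinear commutator laws on balls in Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20P05; 20F12; 20F69.}
\keywords{Degree of nilpotence, multilinear commutators, growth of groups.}

\begin{abstract}
Martino, Tointon, Valiunas and Ventura asked whether a finitely generated group must be virtually nilpotent of class at most $k$ if the law $[x_1,\dots,x_{k+1}]=1$ holds for a positive proportion of the tuples in large balls of a Cayley graph. We show that the answer is negative for every $k\ge2$. Given $\varepsilon>0$, we construct a polycyclic group which is not virtually nilpotent, together with a finite generating set, such that every multilinear commutator in at least three variables vanishes with probability greater than $1-\varepsilon$ on every ball. We also show that the degree of nilpotence measured on balls can depend on the generating set, and that the limit defining it need not exist.
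\end{abstract}

\maketitle

\section{Introduction}

Let $w=w(x_1,\dots,x_m)$ be a group-word and $S$ a finite nonempty subset of a group $G$. We denote by $P_w(S)$ the proportion of the $m$-tuples of elements of $S$ on which $w$ takes the value $1$. All generating sets in this paper are finite, symmetric and contain $1$. So, if $X$ is a generating set of $G$, the product set $X^n$ is the ball of radius $n$ in the Cayley graph. Commutators are left-normed, $[x,y]=x^{-1}y^{-1}xy$, and $\gamma_k$ is the word $[x_1,\dots,x_k]$.

P. M. Neumann proved that a finite group with $P_{\gamma_2}(G)\ge\varepsilon$ has a subgroup of bounded index whose derived subgroup has bounded order, the bounds depending only on $\varepsilon$ \cite{pmn}. His proof rests on the theorem of B. H. Neumann that a group with boundedly finite conjugacy classes, or BFC-group, has finite derived subgroup \cite{bhn}. Longer commutators were treated by Shalev \cite{shalev}. For infinite groups one has to decide how to sample the elements. Extending a result of Tointon \cite{tointon} for $k=1$, Martino, Tointon, Valiunas and Ventura \cite{mtvv} obtained the following theorem.

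\begin{theorem}\label{known}
Let $G$ be a finitely generated group. Let $\mu_n$ be the distribution of the $n$-th step of the random walk on a generating set, or the uniform measure on the $n$-th term of a F\o lner sequence. If the probability that $[x_1,\dots,x_{k+1}]=1$, for independent $x_i$ with distribution $\mu_n$, does not tend to zero, then $G$ is virtually nilpotent of class at most $k$.
\end{theorem}

They asked whether this remains true for the uniform measures on balls \cite[Section 1]{mtvv}. In other words, \emph{if $G=\langle X\rangle$ is not virtually nilpotent of class at most $k$, is the number
$$\mathrm{dc}^k_X(G)=\limsup_{n\to\infty}P_{\gamma_{k+1}}(X^n)$$
equal to zero?} The answer is positive when the balls form a F\o lner sequence, by Theorem \ref{known}, and for hyperbolic groups, by an argument of Antol\'in given in \cite{mtvv}. The case $k=1$ is an earlier conjecture of Antol\'in, Martino and Ventura \cite{amv}, which has also been confirmed for right-angled Artin groups with certain generating sets \cite{valiunas} and for wreath products with top group $\Z$ \cite{cox,hkz}. Here we answer the question in the negative for every $k\ge2$.

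The same examples work for a much larger family of words. The \emph{multilinear commutators} are defined recursively: a single variable is one, and so is $[u,v]$ whenever $u$ and $v$ are multilinear commutators with no variable in common. The words $\gamma_k$ and the words defining the derived series are of this kind.

Our main results are the next two theorems.

\begin{theorem}\label{aaa}
For every $\varepsilon>0$ there is a torsion-free metabelian polycyclic group $G$, not virtually nilpotent, with a generating set $X$ such that
$$P_w(X^n)>1-\varepsilon$$
for every $n\ge1$ and every multilinear commutator $w$ in at least three variables.
\end{theorem}

\begin{theorem}\label{bbb}
Let $\varepsilon>0$ and $w=\gamma_{k+1}$, where $k\ge2$. There is a metabelian polycyclic group with generating sets $X_1,X_2,X_3$ such that
\begin{enumerate}
\item[(a)] $P_w(X_1^n)>1-\varepsilon$ for all $n\ge 1$;
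\item[(b)] $P_w(X_2^n)>1-\varepsilon$ for even $n$, while $P_w(X_2^n)<\varepsilon$ for odd $n$;
\item[(c)] $P_w(X_3^n)\to0$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

For the measures in Theorem \ref{known} the probabilities always converge, and the limit does not depend on the measures \cite{mtvv}. Theorem \ref{bbb} shows that both statements fail for balls. Theorem \ref{aaa} is best possible in the sense that $\mathrm{dc}^k_X(G)=1$ forces $G$ to be nilpotent of class at most $k$ (Lemma \ref{gap}).

Both theorems come from one construction, described by Theorem \ref{together}, which yields other examples too. The direct product of six copies of the Baumslag--Solitar group $BS(1,2)$ has a generating set with $\mathrm{dc}^2_X>1/5$, and so does the direct product of six lamplighter groups. Also, any finitely generated group is a direct factor of a group for which the inequality of Theorem \ref{aaa} holds. In particular, that inequality can hold in a group with no nontrivial law.

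The construction bears some resemblance to the proof of the BFC-theorem for multilinear commutators due to Detomi, Morigi and Shumyatsky \cite{dms}. That proof has two parts. First, one chooses a $w$-value with the maximal number of conjugates, and maximality controls the perturbations of this value. This gives commutator relations on cosets of normal subgroups of finite index. Second, multilinearity transfers the relations to the intersection of these subgroups, which again has finite index. Our proof has a loosely similar pattern, with density in balls in place of index. An extremal argument controls the perturbations of the words that account for the most group elements, and shows that almost all of each ball lies in a few normal subgroups. Multilinearity then puts most $w$-values in the intersection of three of them. The difference is that such an intersection can now be trivial.

Two earlier examples are related to ours. Tointon \cite{tointon} noted that a subgroup of infinite index can have positive density in balls. Amir, Blachar, Gerasimova and Kozma \cite{abgk} showed that, for random walks, the metabelian law can hold with high probability without holding virtually; there too, commutators vanish because of disjoint supports. By Theorem \ref{known}, random walks admit no such examples for the words $\gamma_k$.

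We do not settle the case $k=1$. Our method needs three variables, since in an infinite group two subgroups of positive lower density always have infinite intersection (Lemma \ref{two}).

\section{Preliminary results}

We start with a standard property of multilinear commutators.

\begin{lemma}\label{normal}
Let $w=w(x_1,\dots,x_m)$ be a multilinear commutator and $M$ a normal subgroup of a group $G$. If at least one of $g_1,\dots,g_m\in G$ lies in $M$, then $w(g_1,\dots,g_m)\in M$.
\end{lemma}

\begin{proof}
This is clear for $m=1$. If $w=[u,v]$, then by induction the value of $u$ or that of $v$ lies in $M$, and $[M,G]\le M$.
\end{proof}

Let $U$ be an additive abelian group with an automorphism $t$. We write the elements of $H=U\rtimes\Z$ as pairs, with
$$(u,h)(v,l)=(u+t^hv,\,h+l),$$
and we call $h$ the \emph{height} of $(u,h)$. Direct computation gives
\begin{equation}\label{comm}
[(u,0),(v,l)]=((t^{-l}-1)u,\,0),
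\end{equation}
and shows that $(u,h)$ commutes with $(v,l)$ if and only if
\begin{equation}\label{cent}
(t^l-1)u=(t^h-1)v.
\end{equation}

For $S\subseteq U$, let $jS$ be the set of sums of $j$ elements of $S$. For a finite set $F\subseteq U$ containing $0$, put
$$F_m=F+tF+\dots+t^{m-1}F.$$
We say that $F$ is a \emph{digit set} for $H$ if the sets $t^iF$, $i\in\Z$, generate $U$, and there are real numbers $\beta>1$ and $c\ge1$ such that
\begin{equation}\label{digit}
|F_m|\ge\beta^m\quad\text{and}\quad|j(F_m-F_m)|\le c^j\beta^m\qquad\text{for all } m,j\ge1.
\end{equation}

\begin{lemma}\label{examples}
Each of the following groups has a digit set.
\begin{enumerate}
\item[(i)] The lamplighter group, where $U=\mathbb F_2[t,t^{-1}]$.
\item[(ii)] The group $BS(1,2)$, where $U=\Z[1/2]$ and $t$ is multiplication by $2$.
\item[(iii)] The group in which $U=\Z[\eta]$ and $t$ is multiplication by the unit $\eta=(3+\sqrt5)/2$.
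\end{enumerate}
The group in {\rm(iii)} is torsion-free, metabelian and polycyclic, and it is not virtually nilpotent.
\end{lemma}

\begin{proof}
In (i) and (ii) take $F=\{0,1\}$ and $\beta=c=2$. In (i) the set $F_m$ is a subgroup of order $2^m$. In (ii) it equals $\{0,1,\dots,2^m-1\}$, so that $|j(F_m-F_m)|\le 2j\cdot2^m\le2^j2^m$.

In (iii) take $F=\{0,1,2\}$, $\beta=\eta$ and $c=33$. Since $2<\eta<3$, the greedy expansion in base $\eta$ shows that the intervals $[u,u+1)$, $u\in F_m$, cover $[0,\eta^m)$. Hence $|F_m|\ge\eta^m$. Let $\bar u$ denote the Galois conjugate of $u$, so that $\bar\eta=\eta^{-1}$. Every $u\in F_m$ satisfies $0\le u<2\eta^m$ and $0\le\bar u<4$. Therefore every $u\in j(F_m-F_m)$ satisfies $|u|<2j\eta^m$ and $|\bar u|<4j$. If $u,v$ are distinct elements of this set, then $(u-v)(\bar u-\bar v)$ is a nonzero integer, whence $|u-v|>1/(8j)$. It follows that
$$|j(F_m-F_m)|\le32j^2\eta^m+1\le33^j\eta^m.$$

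The group in (iii) has the form $\Z^2\rtimes\Z$, so it is torsion-free, metabelian and polycyclic. A subgroup of finite index contains elements $(u,0)$ and $(0,l)$ with $u\ne0$ and $l\ne0$, and by (\ref{comm}) it is not nilpotent.
\end{proof}

Let $\Omega$ be a finite set and $s\ge1$. We call a nonempty set $E$ of functions $\Omega\to\{-1,0,1\}$ a \emph{sign system of weight $s$} if
\begin{itemize}
\item $E=-E$;
\item each $e\in E$ is nonzero at exactly $s$ points;
\item for any distinct $e,e'\in E$ there is $\alpha\in\Omega$ with $e(\alpha)e'(\alpha)=-1$.
\end{itemize}
For instance, the two constant functions $\pm1$ form a sign system of weight $|\Omega|$.

\begin{lemma}\label{signs}
Let $r\ge3$. On a set $\Omega$ of size $r(r-1)$ there is a sign system $E=\{\pm e_1,\dots,\pm e_r\}$ of size $2r$ such that at each point of $\Omega$ exactly two of $e_1,\dots,e_r$ are nonzero.
\end{lemma}

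\begin{proof}
Let $\Omega$ be the set of ordered pairs of distinct elements of $\{1,\dots,r\}$. For $i<j$ put
$$e_i(i,j)=e_i(j,i)=1,\qquad e_j(i,j)=1,\qquad e_j(j,i)=-1,$$
and let each $e_i$ vanish at the pairs not involving $i$. Then $e_i$ is nonzero at $2(r-1)$ points. For $i\ne j$ the product $e_ie_j$ takes both values $1$ and $-1$, so each of the products $(\pm e_i)(\pm e_j)$ takes the value $-1$. So does $e_i(-e_i)$.
\end{proof}

The last two lemmas of this section justify the remarks on sharpness made in the introduction. They are not needed for the main theorems.

\begin{lemma}\label{gap}
If $G=\langle X\rangle$ is not nilpotent of class at most $k$, then $P_{\gamma_{k+1}}(X^n)\le1-(2|X|)^{-k-1}$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Let $M$ be a proper subgroup and choose $y\in X\setminus M$. For each $x\in X^{n-1}$, one of $x$ and $xy$ lies in $X^n\setminus M$. Hence
$$|X^n\setminus M|\ge|X^{n-1}|/2\ge|X^n|/(2|X|).$$
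Let $Z_i$ be the $i$-th term of the upper central series. The subgroup $Z_k$ is proper. If $i\ge1$ and $g\notin Z_i$, then $\{x: [g,x]\in Z_{i-1}\}$ is also a proper subgroup. Choosing $x_1,\dots,x_{k+1}$ one at a time, we find that $[x_1,\dots,x_{k+1}]\notin Z_0=1$ with probability at least $(2|X|)^{-k-1}$.
\end{proof}

\begin{lemma}\label{two}
Let $M_1,M_2$ be subgroups of an infinite group $G=\langle X\rangle$. If there is $\delta>0$ such that $|M_i\cap X^n|\ge\delta|X^n|$ for all $n\ge0$ and $i=1,2$, then $M_1\cap M_2$ is infinite.
\end{lemma}

\begin{proof}
Let $\lambda=\lim|X^n|^{1/n}$ and write $|g|$ for the word length. For $S\subseteq G$ and $0<z<1/\lambda$ set
$$f_S(z)=\sum_{g\in S}z^{|g|}=(1-z)\sum_{n\ge0}|S\cap X^n|z^n.$$
Suppose that $d=|M_1\cap M_2|$ is finite. An element of $G$ has at most $d$ factorizations $g_1g_2$ with $g_i\in M_i$, and $z^{|g_1|+|g_2|}\le z^{|g_1g_2|}$. Thus $\delta^2f_G^2\le f_{M_1}f_{M_2}\le df_G$, and $f_G$ is bounded. However, $f_G(z)\to\infty$ as $z\to1/\lambda$. For $\lambda=1$ this holds because $G$ is infinite, and for $\lambda>1$ because $|X^n|\ge\lambda^n$ by submultiplicativity.
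\end{proof}

\section{Combinatorics of words in the generators}

In this section we fix the following data:
\begin{itemize}
\item a group $H=U\rtimes\Z$ with a digit set $F$, and $\beta,c$ as in (\ref{digit});
\item a sign system $E$ of weight $s$ on a set $\Omega$ of size $N$;
\item a finitely generated group $A$ with a finite normal subgroup $K$, and elements $z_e\in K$, $e\in E$, such that $z_{-e}=z_e^{-1}$.
\end{itemize}
Nontrivial $z_e$ will be needed only for Theorem \ref{bbb}(b). We work in the group
$$G=H^\Omega\times A,$$
and write $g_\alpha\in H$ for the coordinate of $g\in G$ at $\alpha\in\Omega$.

Let $Y$ consist of a fixed generating set of $A$ together with the elements $(0,\pm1)$ and $(\pm f,0)$, $f\in F$, of each of the $N$ direct factors $H$. This is a generating set of $G$, which we now enlarge. For $m\ge1$ define subsets of $H$ by
$$D_1(m)=\{(u,m):u\in F_m\},\quad D_{-1}(m)=D_1(m)^{-1},\quad D_0(m)=\{1\}.$$
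Since $F_m+t^mF_l=F_{m+l}$, we have $D_i(m)D_i(l)=D_i(m+l)$ for $i=0,\pm1$. Given an integer $L\ge2$, put
$$X_e=\prod_{\alpha\in\Omega}D_{e(\alpha)}(L)\times\{z_e\},\qquad X=Y\cup\bigcup_{e\in E}X_e.$$
Comparison of heights shows that this union is disjoint. Moreover $X_e^{-1}=X_{-e}$, so $X$ is a generating set of $G$. For $n\ge1$ we have
\begin{equation}\label{power}
X_e^n=\prod_{\alpha\in\Omega}D_{e(\alpha)}(nL)\times\{z_e^n\}.
\end{equation}
In particular, the sets $X_e^n$, $e\in E$, are pairwise disjoint and have the same size
\begin{equation}\label{size}
|X_e^n|=|F_{nL}|^s\ge\beta^{sLn}.
\end{equation}

Let $W$ be a word of length $n\ge 1$ in the alphabet $X$, and let $n_e$ be the number of its letters that lie in $X_e$. Choose $e\in E$ with $n_e$ maximal. We call $e$ the \emph{type} of $W$, and we call the letters outside $X_e$ \emph{exceptional}. Their number $j=n-n_e$ is the \emph{defect} of $W$. For $\alpha\in\Omega$, consider the heights of the $\alpha$-coordinates of all prefixes of $W$, including the empty one. Let $a_\alpha$, $b_\alpha$ and $h_\alpha$ be the least, the greatest and the last of these heights.

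For words of defect $0$ the sum of the ranges $b_\alpha-a_\alpha$ equals $sLn$. The next lemma shows that, for large $L$, this is the maximum, and that every exceptional letter causes a loss proportional to $L$.

\begin{lemma}\label{range}
If $W$ has length $n$ and defect $j$, then
$$\sum_{\alpha\in\Omega}(b_\alpha-a_\alpha)\le sLn-\frac{jL}{|E|}+j.$$
\end{lemma}

\begin{proof}
Let $e$ be the type of $W$ and $y\le j$ the number of its letters in $Y$. Let $p_\alpha$, $q_\alpha$ and $y_\alpha$ be the numbers of letters whose $\alpha$-coordinate has height $L$, $-L$ and $\pm1$, respectively. Then
$$\sum_\alpha(p_\alpha+q_\alpha)=s(n-y),\qquad\sum_\alpha y_\alpha\le y.$$
The number $b_\alpha-a_\alpha$ is the absolute value of the change of height along a subword of $W$. Therefore
$$b_\alpha-a_\alpha\le L\max(p_\alpha,q_\alpha)+y_\alpha=L\big(p_\alpha+q_\alpha-\min(p_\alpha,q_\alpha)\big)+y_\alpha.$$

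There is $e'\ne e$ with $n_{e'}\ge(j-y)/|E|$, and there is a point $\alpha$ at which $e$ and $e'$ have opposite nonzero values. At this point one of $p_\alpha,q_\alpha$ is at least $n_e$ and the other is at least $n_{e'}$. By the maximality of $n_e$, we get $\min(p_\alpha,q_\alpha)\ge n_{e'}$. Summing over $\Omega$ gives
$$\sum_\alpha(b_\alpha-a_\alpha)\le L\Big(sn-sy-\frac{j-y}{|E|}\Big)+y.$$
The lemma follows, because $s\ge1/|E|$ and $y\le j$.
\end{proof}

\begin{lemma}\label{values}
Fix $\alpha\in\Omega$ and integers $j,a,b,h$. As $W$ runs over the words of defect $j$ with $(a_\alpha,b_\alpha,h_\alpha)=(a,b,h)$, the $\alpha$-coordinate of the element represented by $W$ takes at most $c^{2j+1}\beta^{b-a+1}$ values.
\end{lemma}

\begin{proof}
Put $m=b-a+1$. Cut $W$ into its $j$ exceptional letters and at most $j+1$ runs of non-exceptional letters. The $\alpha$-coordinate of $W$ is $(u,h)$, where $u$ is a sum with one term for each piece: a piece with $\alpha$-coordinate $(v,l)$ that starts at height $i$ contributes $t^iv$. We claim that every term lies in $t^a(F_m-F_m)$.

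For a letter of $Y$ the term is $\pm t^if$, with $f\in F$ and $a\le i\le b$. Any other piece has its $\alpha$-coordinate in $D_0(l)$, $D_1(l)$ or $D_{-1}(l)$ for some $l\ge1$. In the first case the term is $0$. In the second it lies in $t^iF_l$, and $a\le i<i+l\le b$. In the third it lies in $-t^{i-l}F_l$, and $a\le i-l<i\le b$. Since $0\in F$, the claim holds in all cases.

Thus $t^{-a}u\in(2j+1)(F_m-F_m)$, and it remains to apply (\ref{digit}).
\end{proof}

\section{Proof of the main theorems}

The general form of our construction is the following.

\begin{theorem}\label{together}
Let $H$ be a group with a digit set and $A$ a finitely generated group. Let $r\ge3$ and $0<\theta<1$. Then $G=H^{r(r-1)}\times A$ has a generating set $X$ and normal subgroups $M_1,\dots,M_r$, any three of which intersect trivially, such that
$$|M_i\cap X^n|\ge\frac{1-\theta}{r}\,|X^n|$$
for all $i$ and all $n\ge1$. Moreover,
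\begin{equation}\label{main}
P_w(X^n)\ge(1-\theta)^3\Big(1-\frac1r\Big)\Big(1-\frac2r\Big)
\end{equation}
for all $n\ge1$ and every multilinear commutator $w$ in at least three variables.
\end{theorem}

The required estimate on balls is contained in the next proposition. In the notation of Section 3, let $T_j(n)$ be the set of elements of $G$ that are represented by a word of length $n$ and defect $j$. Thus
$$X^n=\bigcup_{j\ge0}T_j(n),\qquad T_0(n)=\bigcup_{e\in E}X_e^n.$$

\begin{proposition}\label{count}
Fix the data of Section 3 and let $0<\theta<1$. If $L$ is sufficiently large, then
$$|T_j(n)|\le\theta^j|T_0(n)|$$
for all $n\ge1$ and $j\ge0$. Consequently $|T_0(n)|\ge(1-\theta)|X^n|$ for all $n\ge1$.
\end{proposition}

\begin{proof}
We may assume that $j\ge1$. Fix $e\in E$ and consider the words of length $n$, type $e$ and defect $j$. We count the elements they represent without recording the positions of the exceptional letters.

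Deleting the exceptional letters changes the height of any prefix, in any coordinate, by at most $jL$. What remains is a word of length $n-j$ in $X_e$, and its least, greatest and last heights are determined by $e$ and $n-j$. Hence there are at most $(2jL+1)^{3N}$ possibilities for the family $(a_\alpha,b_\alpha,h_\alpha)_{\alpha\in\Omega}$.

Fix a family that occurs. By Lemmas \ref{values} and \ref{range}, the number of possibilities for the component in $H^\Omega$ is at most
$$\prod_{\alpha\in\Omega}c^{2j+1}\beta^{b_\alpha-a_\alpha+1}\le(c^{2j+1}\beta)^N\beta^{sLn-jL/|E|+j}.$$
Modulo $K$, the component in $A$ is the product of the components of at most $j$ letters of $Y$. Since $1\in Y$, it takes at most $|K||Y|^j$ values.

Multiply these three bounds and sum over $e$. Using $j\ge1$ and $2jL+1\le(2L+1)^j$, we obtain
$$|T_j(n)|\le|E|\,\beta^{sLn}\,\theta_L^{\,j},$$
where
$$\theta_L=|K||Y|\beta\,\big((2L+1)^3c^3\beta\big)^N\beta^{-L/|E|}.$$
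By (\ref{size}) we have $|E|\beta^{sLn}\le|T_0(n)|$. None of $K,Y,\beta,c,N,E$ depends on $L$, and $\beta>1$. So $\theta_L\to0$ as $L\to\infty$, and the first assertion holds as soon as $\theta_L\le\theta$. The second follows by summing over $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{together}.]
Take $\Omega$ and $E=\{\pm e_1,\dots,\pm e_r\}$ from Lemma \ref{signs}, with $K=1$. Let $X$ be the generating set of Section 3, with $L$ as in Proposition \ref{count}. Put
$$M_i=\{g\in H^\Omega\times1:\ g_\alpha=1\text{ whenever }e_i(\alpha)=0\}.$$
These subgroups are normal in $G$. Any three of them intersect trivially, since only two of the $e_i$ are nonzero at any given point.

Fix $n\ge1$ and let $S_i=X_{e_i}^n\cup X_{-e_i}^n$. By (\ref{power}) we have $S_i\subseteq M_i$. The sets $S_1,\dots,S_r$ partition $T_0(n)$ into parts of equal size, so
$$|S_i|=\frac{|T_0(n)|}{r}\ge\frac{1-\theta}{r}\,|X^n|.$$
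This proves the first assertion.

Now choose the arguments of $w$ independently and uniformly in $X^n$. The probability that the first three of them lie in three different sets $S_i$ is at least
$$r(r-1)(r-2)\Big(\frac{1-\theta}{r}\Big)^3,$$
which is the right-hand side of (\ref{main}). When this happens, Lemma \ref{normal} shows that the value of $w$ lies in three different subgroups $M_i$, and therefore it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{aaa}.]
Choose $r$ and $\theta$ so that the right-hand side of (\ref{main}) exceeds $1-\varepsilon$. Use Theorem \ref{together} with $A=1$ and with $H$ as in Lemma \ref{examples}(iii). Being a direct power of $H$, the group $G$ is torsion-free, metabelian and polycyclic, and it is not virtually nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bbb}.]
Choose $r\ge3$ and $\theta$ so that the right-hand side of (\ref{main}) exceeds $1-\varepsilon$ and $(k+1)\theta+1/r<\varepsilon$. Let $A$ be the dihedral group of order $2p$, where $p\ge r$ is a prime, and let $H$ be as in Lemma \ref{examples}(iii). Let $\Omega$ be as in Lemma \ref{signs}. The group $G=H^\Omega\times A$ is metabelian and polycyclic, and Theorem \ref{together} provides a generating set satisfying (a).

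For (b), take the sign system of Lemma \ref{signs} and $K=A$. Put $z_{e_i}=z_{-e_i}=z_i$, where $z_1,\dots,z_r$ are distinct reflections in $A$. Let $X$ be the resulting generating set, with $L$ as in Proposition \ref{count}, and define $M_i$ and $S_i$ as before. By (\ref{power}), every element of $S_i$ has component $z_i^n$ in $A$. If $n$ is even, then $S_i\subseteq M_i$, and the proof of (\ref{main}) applies unchanged.

Suppose that $n$ is odd, and choose $x_1,\dots,x_{k+1}$ independently and uniformly in $X^n$. The probability that one of them lies outside $T_0(n)$ is at most $(k+1)\theta$. The probability that $x_1$ and $x_2$ lie in the same $S_i$ is at most $1/r$. If neither event occurs, then the components of $x_1,\dots,x_{k+1}$ in $A$ are reflections, and the first two are distinct. As $p$ is odd, the commutator of two distinct reflections is a nontrivial rotation. So is $[\rho,z]=\rho^{-2}$, for any nontrivial rotation $\rho$ and any reflection $z$. Hence $[x_1,\dots,x_{k+1}]\ne1$. It follows that $P_w(X^n)<\varepsilon$, so $X$ satisfies (b).

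For (c), let $E$ consist of the two constant functions $\pm1$, and take $K=1$. Fix $\alpha\in\Omega$. Deleting the $\alpha$-coordinate maps the generating set $X$ of Section 3 onto the analogous generating set $X'$ of $H^{\Omega\setminus\{\alpha\}}\times A$. Choose $L$ so that Proposition \ref{count} holds for both $X$ and $X'$, with $1/2$ in place of $\theta$. Then (\ref{size}) gives
$$|X^n|\ge2|F_{nL}|^N,\qquad|(X')^n|\le4|F_{nL}|^{N-1}.$$
So, for uniformly chosen $x\in X^n$, the coordinate $x_\alpha$ takes any given value with probability at most $2\beta^{-nL}$. Next, a word of length $n$ and defect $j$ has $|h_\alpha|\ge(n-2j)L$. Thus $x_\alpha$ has height $0$ with probability at most $\sum_{j\ge n/2}2^{-j}\le2^{1-n/2}$.

Suppose that the $\alpha$-coordinates of $x_2,\dots,x_{k+1}$ have nonzero heights and that $[x_1,\dots,x_{k+1}]=1$. Commutators in $H$ have height $0$, and $t^l-1$ is injective on $U$ for $l\ne0$. Therefore (\ref{comm}) shows that $(x_1)_\alpha$ commutes with $(x_2)_\alpha$. By (\ref{cent}), once $x_2$ is given, $(x_1)_\alpha$ is determined by its height, and so it takes at most $2nL+1$ values. Altogether,
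$$P_w(X^n)\le k\,2^{1-n/2}+2(2nL+1)\beta^{-nL}.$$
The right-hand side tends to $0$, so $X$ satisfies (c).
\end{proof}

\end{document}
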